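\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\def\eps{\varepsilon}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\R{\mathbb R}
\def\la{\langle}
\def\ra{\rangle}
\def\Gam{\Gamma}
\def\Id{\mathrm{Id}}
\def\conv{\mathrm{conv}\,}
\def\tr{\mathrm{tr}\,}
\def\op{\mathrm{op}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\title{A Chevet--Gordon inequality with constant one\\ for log-concave matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Chevet's inequality and Gordon's min-max inequality hold with
constant one, up to lower order terms, for isotropic log-concave random matrices
which are unconditional, or have independent rows, or have independent columns.
The norms are arbitrary, and the main terms involve only the law of the matrix
applied to a single vector. This determines the expected operator norm between
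any two normed spaces up to a factor $2+\eps$ and a polylogarithmic additive
term. We deduce Dvoretzky's theorem and the escape theorem with its Gaussian
constant for such matrices. Examples show that neither the additive term nor
the structural assumption can be dropped.
\end{abstract}

\section{Introduction}

Consider a random $n\times N$ matrix $\Gam$ and two origin symmetric convex
bodies $K\subset\R^N$, $L\subset\R^n$. The operator norm $\|\Gam:K\to L\|$ is
the maximum of $\la\Gam x,y\ra$ over $x\in K$ and $y\in L^\circ$. Freezing
either variable gives a lower bound for its expectation. Denote the sum of
these two bounds by
$$
 \mathcal M=\sup_{x\in K}\E\|\Gam x\|_L+\sup_{y\in L^\circ}\E\|\Gam^\top y\|_{K^\circ}.
$$
For a standard Gaussian matrix, Chevet's inequality \cite{Chev}, with the
constant found by Gordon \cite{G1}, says that $\E\|\Gam:K\to L\|\le\mathcal M$.
Gordon also proved a companion lower bound for $\min_x\|\Gam x\|_L$. The
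constant one matters here, because the two bounds then nearly meet. This is how
they yield Dvoretzky's theorem and the escape theorem \cite{G1,G2}.

Adamczak, Lata{\l}a, Litvak, Pajor and Tomczak-Jaegermann \cite{ALLPT} proved a
Chevet type upper bound for isotropic log-concave unconditional matrices, with
an unspecified constant and with exponential vectors on the right hand side.
They showed that it fails without unconditionality, already for one column, and
that it cannot be reversed even for exponential entries. Two-sided bounds for
i.i.d.\ Weibull entries were later found by Lata{\l}a and Strzelecka \cite{LS}.
For a general isotropic log-concave matrix, the expected norm is within a factor
$C\sqrt{\ln(3nN)}$ of the Gaussian one. This follows from the works of Eldan and
Lehec \cite{EL}, Bizeul and Klartag \cite{BK} and Letwin \cite{Le}, and the
factor is sharp in both directions (see \cite{Bi}). Thus the norm cannot be
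determined by comparison with a Gaussian or an exponential matrix.

We show that the inequalities survive, with their constant, if $\mathcal M$ is
computed from $\Gam$ itself. Call $\Gam$ {\em admissible} if it is isotropic and
log-concave as a vector in $\R^{nN}$, and if it is unconditional, or has
independent rows, or has independent columns. Write $\ell=\ln(3nN)$ and
$R(K)=\max_{x\in K}|x|$. We prove that for every admissible $\Gam$ and
$0<\eps\le1$,
\begin{equation}\label{norm}
 \frac12\,\mathcal M\le\E\|\Gam:K\to L\|
 \le(1+\eps)\mathcal M+(C\ell/\eps)^C R(K)R(L^\circ).
\end{equation}
More generally, Theorem~\ref{main} bounds the deviations of $\|\Gam x\|_L$ from
its mean, from above and from below, uniformly over an arbitrary set of vectors
$x$, again with constant one. The results are informative once the Gaussian
widths of the sets, normalized by their radii, exceed a power of $\ell$. We do
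not optimize this power.

In the Gaussian case such deviation bounds are due to Gordon \cite{G1} and
Schechtman \cite{Sch}. A non-Gaussian version for general norms was asked for
in \cite[Remark 11.1.9]{Ve}, in the subgaussian setting. For $\ell_p$ norms and
i.i.d.\ subgaussian entries see \cite{SW}. The closest work with sharp constants
is that of Oymak and Tropp \cite{OT}. They treat $\min_x|\Gam x|$ for independent
entries and sets which are large relative to the ambient dimension, and they
point out that maxima and non-Euclidean norms are not universal. Our theorem
accounts for this through the terms $\E\|\Gam x\|_L$ and
$\E\|\Gam^\top y\|_{K^\circ}$. A min-max principle for concentrated columns is
proposed, as a claim, in \cite{YLTL}.

The proof has two parts. First, at a polylogarithmic cost in entropy, we pass to
sets on which each of $x$ and $y$ is nearly a fixed vector plus an orthogonal
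``flat'' vector. Second, we show that the block of $\Gam$ which couples the two
flat parts may be replaced by an independent Gaussian block. Gordon's theorem
then applies conditionally on the rest of $\Gam$. Hybrid matrices of this kind
appear in \cite{OT}, where flat means having small coordinates. A general
log-concave row has no distinguished coordinates. We measure flatness by a
seminorm built from a Stein kernel of the row, and the key point is that its
Gaussian mean is polylogarithmic. This is in the spirit of the complexity used
by Eldan \cite{El}.

Inequality (\ref{norm}) fails for some isotropic log-concave matrices which are
not admissible. We leave the following question open.

\medskip\noindent
{\bf Problem. }{\it Does (\ref{norm}) hold for all isotropic log-concave
matrices if $1+\eps$ is replaced by an absolute constant?}

\medskip
Section~\ref{notat} collects the tools. Section~\ref{chevet} derives the main
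inequality from a replacement theorem, and Section~\ref{appl} gives
applications. Section~\ref{examples} contains the examples. The replacement
theorem is proved in Section~\ref{replproof}.

\section{Notation and Preliminaries}\label{notat}

We write $|\cdot|$ and $\la\cdot,\cdot\ra$ for the Euclidean structure, which on
matrices is the Hilbert--Schmidt one. The operator and nuclear norms are
$\|\cdot\|_{\op}$ and $\|\cdot\|_*$, and $B_p^d$ is the unit ball of $\ell_p^d$.
Projections are orthogonal and $P^\perp=\Id-P$. By $G$ and $g,g'$ we denote a
standard Gaussian matrix and standard Gaussian vectors, independent of each
other and of everything else. For a non-empty compact set $U$ put
$$
 h_U(z)=\max_{x\in U}\la z,x\ra,\qquad w(U)=\E h_U(g),\qquad \bar U=\conv(U\cup-U).
$$
Projections do not increase $w$, and $w(\bar U)\le2w(U)+1$ if $U\subset B_2^d$.
The letters $C,c$ stand for positive absolute constants. A random vector is
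isotropic if it is centered with identity covariance, log-concave if it has a
log-concave density, and unconditional if its law is invariant under changes of
signs of the coordinates. If $\Gam$ is isotropic and log-concave and $|x|=1$,
then $\Gam x$ is isotropic and log-concave.

The first result is Klartag's \cite{Kl}. Its second assertion is a standard
consequence of the Poincar\'e inequality, see e.g.\ \cite{Mi}. We do not need
the recent dimension-free bound (see \cite{BKL}).

\begin{theorem}\label{poinc}
An isotropic log-concave vector $X$ in $\R^d$ has Poincar\'e constant at most
$C\ln(3d)$. Hence, for locally Lipschitz $f$ and $q\ge2$,
$$
 \|f(X)-\E f(X)\|_{L_q}\le Cq\sqrt{\ln(3d)}\,\big\||\nabla f(X)|\big\|_{L_q}.
$$
\end{theorem}

In particular, a 1-Lipschitz function of an isotropic log-concave $n\times N$
matrix satisfies
\begin{equation}\label{tail}
 \P(|f(\Gam)-\E f(\Gam)|\ge t)\le C\exp(-ct/\sqrt\ell).
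\end{equation}

In the next theorem the upper bound is from \cite{EL} and the lower bound from
\cite{BK}, both combined with Theorem~\ref{poinc}. The lower bound is used only
in Corollaries \ref{cornorm} and \ref{dvor}.

\begin{theorem}\label{gauge}
For $X$ as above and any seminorm on $\R^d$,
$$
 \frac{c}{\ln(3d)}\,\E\|g\|\le\E\|X\|\le C\ln(3d)\,\E\|g\|.
$$
\end{theorem}

We use the Slepian and Gordon comparison theorems \cite{G1,G2} as follows.

\begin{theorem}\label{gordon}
Let $U\subset\R^N$, $V\subset\R^n$ be compact, let $P,Q$ be projections and let
$\psi$ be continuous on $U\times V$. With $g_0$ an independent standard Gaussian
variable, put
\begin{align*}
 Y_{x,y}&=\la GPx,Qy\ra+g_0|Px||Qy|+\psi(x,y),\\
 Y'_{x,y}&=|Px|\la g,Qy\ra+|Qy|\la g',Px\ra+\psi(x,y).
\end{align*}
Then $\E\max_x\max_yY_{x,y}\le\E\max_x\max_yY'_{x,y}$ and
$\E\min_x\max_yY_{x,y}\ge\E\min_x\max_yY'_{x,y}$.
\end{theorem}

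By Sudakov's inequality, $U$ is covered by $\exp(Cw(U)^2/t^2)$ Euclidean balls
of radius $t$ centered in $U$. By its dual, for a seminorm $\rho$ the ball
$B_2^d$ is covered by $\exp(C(\E\rho(g))^2/t^2)$ sets of $\rho$-diameter at most
$t$ (see \cite{LT}). For symmetric $N\times N$ matrices $B_k$ and $q\ge1$, the
noncommutative Khintchine inequality (see \cite{Tr}) gives
\begin{equation}\label{nck}
 \Big(\E\Big\|\sum_kg_kB_k\Big\|_{\op}^q\Big)^{1/q}
 \le C\sqrt{q+\ln N}\,\Big\|\sum_kB_k^2\Big\|_{\op}^{1/2}.
\end{equation}

\medskip\noindent
{\bf Parameters.} The proofs use numbers $\Lambda,W,\eta,\delta$ such that
\begin{equation}\label{param}
 \Lambda\ge C_0\ell,\qquad W\ge\Lambda^{210},\qquad\eta=\Lambda^{-2},\qquad\delta=\Lambda^{-90},
\end{equation}
where $C_0$ is a large absolute constant. A quantity is {\em negligible} if its
absolute value is at most $CW/\Lambda$. We write $a\preceq b$ if
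$a\le b+CW/\Lambda$, and $a\simeq b$ if $a-b$ is negligible.

Let $\Gam$ be any isotropic log-concave $n\times N$ matrix. For symmetric compact
sets, Theorem~\ref{gauge} and the Gaussian Chevet inequality give the rough bound
\begin{equation}\label{rough}
 \E\max_{U\times V}\la\Gam x,y\ra\le\Lambda\big(R(U)w(V)+R(V)w(U)\big).
\end{equation}
Moreover, for 1-Lipschitz functions $f_1,f_2$,
\begin{equation}\label{local}
 \P\big(f_1(\Gam)=f_2(\Gam)\big)\ge\exp(-3\Lambda^{201})
 \quad\mbox{implies}\quad\E f_1(\Gam)\simeq\E f_2(\Gam).
\end{equation}
Indeed, for $f=(f_1-f_2)(\Gam)$ and $q=3\Lambda^{201}$ we have
$|\E f|\le e\|f-\E f\|_{L_q}\le Cq\Lambda$.

\section{Chevet--Gordon type inequality}\label{chevet}

\begin{theorem}\label{main}
Let $\Gam$ be an admissible $n\times N$ matrix, let $U\subset B_2^N$ and
$V\subset B_2^n$ be non-empty compact sets, and let $0<\eps\le1$. Then
\begin{align*}
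 \E\max_{x\in U}\big(h_V(\Gam x)-\E h_V(\Gam x)\big)&\le\max_{y\in V}\E h_U(\Gam^\top y)+\Delta,\\
 \E\max_{x\in U}\big(\E h_V(\Gam x)-h_V(\Gam x)\big)&\le\max_{y\in V}\E h_U(-\Gam^\top y)+\Delta,
\end{align*}
where $\Delta=\eps\big(w(U)+w(V)\big)+(C\ell/\eps)^C$.
\end{theorem}

\noindent
{\bf Example.} The rows of $\Gam$ may be independent points drawn uniformly from
isotropic convex bodies, which need not be symmetric or equal. The same holds
for columns. One may also draw the whole matrix from an isotropic unconditional
body in $\R^{nN}$, with no independence at all.

\medskip\noindent
{\bf Remark.} The maxima on the left are 1-Lipschitz in $\Gam$, so (\ref{tail})
provides the corresponding probability estimates.

\medskip
To state the replacement theorem we need two definitions. A {\em test} on $\R^d$
is a pair $(\rho,\mathcal P)$ of one of the following types:
\begin{itemize}
\item[(A)] $\rho=\|\cdot\|_\infty$, and $\mathcal P$ is the set of coordinate projections;
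\item[(B)] $\rho$ is a seminorm with $\E\rho(g)\le\Lambda^{10}$, and $\mathcal P$
is the set of all projections.
\end{itemize}
In case (B), Jensen's inequality gives $\rho(x)\le2\Lambda^{10}|x|$.

Let $U\subset B_2^N$ and $V\subset B_2^n$ be symmetric, convex and compact, with
$w(U),w(V)\le W$. A {\em saddle function} is a function on matrices of the form
$$
 M\mapsto\pm\min_{x\in U'}\max_{y\in V'}\la Mx,y\ra,
$$
where $U'\subset U$, $V'\subset V$ are non-empty, convex and compact. Let
$\mathcal F(U,V)$ consist of the functions $\pm\max_{k\le m}F_k$, where
$\ln m\le\Lambda^5W^2$ and each $F_k$ is a sum of at most three saddle
functions. By the minimax theorem this definition is invariant under
transposition.

\begin{theorem}\label{repl}
Assume (\ref{param}) and let $\Gam$ be admissible. There are tests
$(\rho_1,\mathcal P_1)$ on $\R^N$ and $(\rho_2,\mathcal P_2)$ on $\R^n$ with the
following property. Let $U,V$ be as above and let $P\in\mathcal P_1$,
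$Q\in\mathcal P_2$ satisfy $\rho_1(Px)\le\delta$ on $U$ and
$\rho_2(Qy)\le\delta$ on $V$. Put
$$
 \tilde\Gam=\Gam+Q(G-\Gam)P.
$$
Then $\E F(\Gam)\simeq\E F(\tilde\Gam)$ for every $F\in\mathcal F(U,V)$.
\end{theorem}

The proof is given in Section~\ref{replproof}. Note that $\tilde\Gam$ is
isotropic and log-concave, since $M\mapsto QMP$ is an orthogonal projection.

The class $\mathcal F(U,V)$ approximates maxima over arbitrary compact sets
$U'\subset U$, $V'\subset V$. Indeed, cover $U'$ by $\exp(C\Lambda^4W^2)$ sets
$U_k=U'\cap(x_k+\eta B_2^N)$ with $x_k\in U'$. Cover $V'$ likewise by sets $V_l$
with centers $y_l$. Then
$$
 F(M)=\max_{k,l}\big(h_{U_k}(M^\top y_l)+h_{V_l}(Mx_k)-\la Mx_k,y_l\ra\big)
$$
belongs to $\mathcal F(U,V)$. Only the term $\la M(x-x_k),y-y_l\ra$ has been
dropped, so
\begin{equation}\label{maxapprox}
 \Big|F(M)-\max_{U'\times V'}\la Mx,y\ra\Big|
 \le\max_{(2U\cap\eta B_2^N)\times(2V\cap\eta B_2^n)}\la Mx,y\ra.
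\end{equation}
By (\ref{rough}), the right hand side has negligible expectation when $M$ is
isotropic and log-concave.

Given a test, we call a non-empty compact set $U'\subset B_2^d$ a {\em cell} if
there are $P\in\mathcal P$ with $\dim\ker P\le\delta^{-2}$, a vector
$x_0\in B_2^d\cap\ker P$ and $a\in[0,1]$ such that for all $x\in U'$,
\begin{equation}\label{cell}
 \rho(Px)\le\delta,\qquad|P^\perp x-x_0|\le\eta,\qquad\big||Px|-a\big|\le\eta.
\end{equation}

\begin{lemma}\label{cells}
Fix a test on $\R^d$, $d\le nN$. Every probability measure $\pi$ on a finite
subset of $B_2^d$ gives mass at least $\exp(-\Lambda^{201})$ to some cell
contained in its support.
\end{lemma}

\noindent{\bf Proof.}
It suffices to obtain the first condition in (\ref{cell}) on a set of mass
$\exp(-C\Lambda^{200})$. The other two then follow by dividing this set into at
most $(3/\eta)^{\delta^{-2}+1}$ parts.

In case (A), classify $x$ by the set $\{i:|x_i|>\delta\}$ and let $P$ annihilate
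these coordinates. There are at most $(d+1)^{\delta^{-2}}$ classes.

In case (B), the dual Sudakov inequality gives a subset $D$ of the support with
$\rho$-diameter at most $\delta/2$ and $\pi(D)\ge\exp(-C\Lambda^{200})$. We now
use an energy increment argument. Let $\vartheta=(\delta/(8\Lambda^{10}))^2$.
For non-empty $E\subset D$ let $x_E$ be the barycenter of $\pi$ conditioned on
$E$. Choose $E$ maximizing $|x_E|^2+\vartheta\ln\pi(E)$. Comparison with $D$
gives $\pi(E)\ge e^{-1/\vartheta}\pi(D)$.

Put $f(x)=\la x-x_E,x_E\ra$ and $E_s=\{x\in E:f(x)\ge s\}$. If $E_s$ is non-empty,
then $|x_{E_s}|^2\ge|x_E|^2+2s$. Hence $\pi(E_s)\le e^{-2s/\vartheta}\pi(E)$.
Since $f$ has mean zero on $E$, the mean of $|f|$ on $E$ is at most $\vartheta$.
So $|f|\le2\vartheta$ on at least half of the mass of $E$.

Let $P=\Id$ if $|x_E|\le\sqrt\vartheta$, and let $P$ project onto $x_E^\perp$
otherwise. On this half of $E$ we have $|Px-(x-x_E)|\le2\sqrt\vartheta$, and
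therefore $\rho(Px)\le\delta/2+4\Lambda^{10}\sqrt\vartheta=\delta$. \qed

\begin{lemma}\label{oncells}
Let $U'$, $V'$ be cells for the tests of Theorem~\ref{repl}, with data
$(P,x_0,a)$ and $(Q,y_0,b)$. Assume that $w(\bar U'),w(\bar V')\le W$. Put
$\xi=\Gam x_0+aQg$ and $\zeta=\Gam^\top y_0+bPg'$. Then
\begin{align}
 \E\max_{x\in U'}h_{V'}(\Gam x)&\preceq\E h_{V'}(\xi)+\E h_{U'}(\zeta),\label{cmax}\\
 \E\min_{x\in U'}h_{V'}(\Gam x)&\succeq\E h_{V'}(\xi)-\E h_{U'}(-\zeta).\label{cmin}
\end{align}
Moreover, for every $x\in U'$ and $y\in V'$,
\begin{equation}\label{cone}
 \E h_{V'}(\Gam x)\simeq\E h_{V'}(\xi),\qquad
 \E h_{U'}(\pm\Gam^\top y)\simeq\E h_{U'}(\pm\zeta).
\end{equation}
\end{lemma}

\noindent{\bf Proof.}
With $U_k$ as above, let $\hat U=\bigcup_k\conv U_k$. Then
$U'\subset\hat U\subset\conv U'$, and $\hat U$ satisfies (\ref{cell}) with
$2\eta$ in place of $\eta$. It is enough to prove (\ref{cmin}) with the minimum
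taken over $\hat U$. This minimum belongs to $\mathcal F(\bar U',\bar V')$, and
so do the functions of $\Gam$ in (\ref{cone}). By Theorem~\ref{repl} and
(\ref{maxapprox}), we may thus replace $\Gam$ by $\tilde\Gam$ on all left hand
sides. Now
$$
 \la\tilde\Gam x,y\ra=\la GPx,Qy\ra+\la\Gam P^\perp x,y\ra
 +\la\Gam x,Q^\perp y\ra-\la\Gam P^\perp x,Q^\perp y\ra.
$$
The last term is bounded by $|Q^\perp\Gam P^\perp|$, whose mean is at most
$\delta^{-2}$. By (\ref{rough}), replacing $P^\perp x$ by $x_0$ and $Q^\perp y$
by $y_0$ in the middle terms gives a uniform error of mean at most
$C\Lambda\eta(W+\delta^{-1})$. So, up to a uniform error of negligible mean,
$\la\tilde\Gam x,y\ra$ equals
\begin{equation}\label{hybrid}
 \la GPx,Qy\ra+\la\Gam x_0,y\ra+\la\Gam^\top y_0,x\ra
 \qquad\mbox{on }\hat U\times V'.
\end{equation}
Apply Theorem~\ref{gordon} conditionally on $\Gam$. The term with $g_0$ costs at
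most 1, and replacing $|Px|,|Qy|$ by $a,b$ costs at most $3\eta W$. The resulting
process is $\la\xi,y\ra+\la\zeta,x\ra$, which proves (\ref{cmax}) and
(\ref{cmin}).

If $x$ is fixed, the last term of (\ref{hybrid}) is centered and does not depend
on $y$, while $GPx$ has the law of $|Px|g$. This gives the first relation in
(\ref{cone}). The second is obtained in the same way by fixing $y$. \qed

\medskip\noindent{\bf Proof of Theorem~\ref{main}.}
By approximation we may assume that $U,V$ are finite. Let $W=2w(U)+2w(V)+1$ and
$\Lambda=C\ell/\eps$ with $C$ large. If $W<\Lambda^{210}$, then by (\ref{rough})
both left hand sides are at most $4\Lambda^{211}$, and we are done. Otherwise
(\ref{param}) holds, and it suffices to prove the inequalities up to negligible
terms.

Put $m(x)=\E h_V(\Gam x)$. Since $0\le m\le2\Lambda W$, we can divide $U$ into at
most $3\Lambda^2$ classes, on each of which $m$ varies by at most $W/\Lambda$.

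Let $(x^*,y^*)$ maximize $\la\Gam x,y\ra-m(x)$ over $U\times V$. Condition on the
most likely class of $x^*$ and apply Lemma~\ref{cells} to the law of $x^*$.
Condition on the resulting cell and apply the lemma to the law of $y^*$. We
obtain cells $U'\subset U$, $V'\subset V$ with
$\P(x^*\in U',y^*\in V')\ge\exp(-3\Lambda^{201})$. Fix $x_1\in U'$ and
$y_1\in V'$. By (\ref{local}), (\ref{cmax}) and (\ref{cone}),
\begin{align*}
 \E\max_U\big(h_V(\Gam x)-m(x)\big)&\simeq\E\max_{U'}h_{V'}(\Gam x)-m(x_1)\\
 &\preceq\E h_{V'}(\Gam x_1)-m(x_1)+\E h_{U'}(\Gam^\top y_1)
 \le\E h_U(\Gam^\top y_1).
\end{align*}

For the second inequality, choose $U'$ in the same way from the law of a
minimizer of $h_V(\Gam x)-m(x)$, and fix $x_1\in U'$. Then choose a cell $V'$
from the law of a maximizer of $\la\Gam x_1,y\ra$ over $V$, and fix $y_1\in V'$.
By (\ref{local}) we have $\E h_{V'}(\Gam x_1)\simeq m(x_1)$. Hence (\ref{local}),
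(\ref{cmin}) and (\ref{cone}) give
$$
 \E\min_U\big(h_V(\Gam x)-m(x)\big)\succeq\E\min_{U'}h_{V'}(\Gam x)-m(x_1)
 \succeq-\E h_U(-\Gam^\top y_1).
$$
This completes the proof. \qed

\begin{cor}\label{cornorm}
Inequality (\ref{norm}) holds for every admissible matrix, all origin symmetric
convex bodies $K,L$ and $0<\eps\le1$.
\end{cor}

\noindent{\bf Proof.}
The lower bound is trivial. By homogeneity assume that $R(K)=R(L^\circ)=1$.
Apply Theorem~\ref{gauge} to $\Gam x$ and $\Gam^\top y$, for unit vectors
$x\in K$ and $y\in L^\circ$. This gives $w(K)+w(L^\circ)\le C\ell\mathcal M$.
Now use Theorem~\ref{main} with $U=K$, $V=L^\circ$ and $\eps/(C\ell)$ in place
of $\eps$. \qed

\section{Dvoretzky's theorem and the escape theorem}\label{appl}

The first application shows that $\Gam$ embeds $\R^N$, equipped with the
deterministic norm $x\mapsto\E\|\Gam x\|$, almost isometrically.

\begin{cor}\label{dvor}
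Let $\Gam$ be admissible, let $\|\cdot\|\le|\cdot|$ be a norm on $\R^n$ and put
$\mu=\min_{|x|=1}\E\|\Gam x\|$. Let $0<\eps\le1$ and assume that
$\sqrt N+(C\ell/\eps)^C\le\eps\mu$. Then, with probability at least
$1-C\exp(-c\eps\mu/\sqrt\ell)$,
$$
 (1-3\eps)\E\|\Gam x\|\le\|\Gam x\|\le(1+3\eps)\E\|\Gam x\|
 \qquad\mbox{for all }x\in\R^N.
$$
\end{cor}

\noindent{\bf Proof.}
Let $U=S^{N-1}$ and let $V$ be the dual unit ball. Then
$\E h_U(\pm\Gam^\top y)\le\sqrt N$ for $y\in V$, and $w(U)+w(V)\le C\ell\mu$ by
Theorem~\ref{gauge}. Theorem~\ref{main} with $\eps/(C\ell)$ bounds both expected
deviations by $2\eps\mu$. It remains to apply (\ref{tail}). \qed

\medskip
For the lower bound in the Euclidean norm, the main terms can be replaced by
their Gaussian values. The set $T$ below is arbitrary.

\begin{theorem}\label{escape}
Let $\Gam$ be admissible, let $T\subset S^{N-1}$ be non-empty and compact, and
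let $0<\eps\le1$. If $n\ge(C\ell/\eps)^C$, then with probability at least
$1-C\exp(-c\eps\sqrt{n/\ell})$,
$$
 \min_{x\in T}|\Gam x|\ge(1-\eps)\sqrt n-w(T).
$$
\end{theorem}

\noindent{\bf Proof.}
We may assume that $T$ is finite and $w(T)\le\sqrt n$. Take $\Lambda=C\ell/\eps$
and $W=3\sqrt n$, so that (\ref{param}) holds. Choose a cell $U'\subset T$ from
the law of a minimizer of $|\Gam x|$. Fix $x_1\in U'$ and let $Y=\Gam x_1$. By
Theorems \ref{poinc} and \ref{gauge}, $\E|Y|\ge\sqrt n-\Lambda$ and
$\E\rho_2(Y)\le\Lambda^{11}$. Hence
$$
 V'=\{y\in S^{n-1}:\rho_2(y)\le\delta\}
$$
is non-empty. It is a symmetric cell with data $(\Id,0,1)$. We have
$h_{V'}(Y)\ge|Y|-\rho_2(Y)/\delta$, since $Y/|Y|\in V'$ whenever the right hand
side is positive. Thus $\E h_{V'}(Y)\succeq\sqrt n$. In Lemma~\ref{oncells} we
now have $\zeta=Pg'$, so (\ref{local}), (\ref{cmin}) and (\ref{cone}) yield
$$
 \E\min_T|\Gam x|\succeq\E\min_{U'}h_{V'}(\Gam x)\succeq\sqrt n-w(PU')\ge\sqrt n-w(T).
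$$
We conclude by (\ref{tail}). \qed

\medskip\noindent
{\bf Remarks. 1.} Take $T=S^{N-1}\cap2\sqrt mB_1^N$, for which
$w(T)\le C\sqrt{m\ln(eN/m)}$. By the null space criterion, if $n\ge(C\ell)^C$
and $n\ge Cm\ln(eN/m)$, then with high probability $\ell_1$-minimization
reconstructs all $m$-sparse vectors. This holds in particular for unconditional
matrices with dependent rows. The restricted isometry property can require a
squared logarithm \cite{ALLPT}. For reconstruction from independent rows see
\cite{LM}.
\\
{\bf 2.} For Euclidean spheres, Theorem~\ref{main} places the singular values of
$\Gam$ in the interval $[|\sqrt n-\sqrt N|,\sqrt n+\sqrt N]$, up to
$C(n+N)^{1/2-c}$ and with high probability. For i.i.d.\ rows the corresponding
limit theorem is due to Chafa\"{\i} and Tikhomirov \cite{CT}.

\section{Examples}\label{examples}

{\bf 1.} The additive term in (\ref{norm}) cannot be omitted, even if $1+\eps$
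is replaced by any constant. Let $n=N$ and let $\Gam$ have independent entries
of variance one, symmetric exponential on the diagonal and Gaussian elsewhere.
For $K=B_1^n$ and $L=B_\infty^n$ the norm is the largest absolute value of an
entry, so its mean is at least $c\ln n$. By convexity the suprema in $\mathcal M$
are attained at basis vectors. Each row and each column has only one exponential
entry, so $\mathcal M\le C\sqrt{\ln(2n)}$.

\medskip\noindent
{\bf 2.} Admissibility cannot be omitted. Let $n=N$ and let $\Gam$ be uniform on
the isotropic multiple of the unit ball of the nuclear norm. For $K=L=B_2^n$ we
have $\mathcal M\le2\sqrt n$. If (\ref{norm}) held, then by (\ref{tail}) the
singular values of $\Gam/\sqrt n$ would be at most $2+o(1)$ with probability
tending to one. Their mean square tends to 1, by Theorem~\ref{poinc}. By
\cite{KPT}, their empirical distribution converges, up to scaling, to the Ullman
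law with density $\frac2\pi\ln\frac{1+\sqrt{1-s^2}}{s}$ on $(0,1)$. This law has
second moment $1/6$. The limit would therefore have right endpoint $\sqrt6>2$,
a contradiction.

\section{Proof of Theorem~\ref{repl}}\label{replproof}

By transposition we may assume that $\Gam$ has independent rows or is
unconditional. In both cases the test on $\R^n$ is of type (A). Thus $Q$ projects
onto a set $J$ of coordinates, and $|y_i|\le\delta$ for $y\in V$, $i\in J$. We
will use the obvious bound
\begin{equation}\label{lip}
 |F(M)-F(M')|\le3\max_{U\times V}\la(M-M')x,y\ra,\qquad F\in\mathcal F(U,V).
\end{equation}

We first replace $F$ by a smooth function whose Hessian has a special form.
Denote by $\nabla_i$ and $\nabla_i^2$ the gradient and the Hessian in the $i$-th
row. Put
$$
 \mathcal S=\{x(x')^\top:x,x'\in U\}\cup\{S\in\R^{N\times N}:\|S\|_*\le1,\ |S|\le\delta\}.
$$
For a family $A=(A_i)$ of $N\times N$ matrices let
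$$
 \kappa(A)=\sup\Big\{\Big|\sum_{i\in J}c_i\la A_i,S\ra\Big|:
 c\in B_1^n\cap\delta^2B_\infty^n,\ S\in\mathcal S\Big\}.
$$

\begin{lemma}\label{smooth}
For every $F\in\mathcal F(U,V)$ there is a smooth $\hat F$ with
$|\hat F-F|\le7W/\Lambda$, $|\nabla\hat F|\le3$ and
$|\nabla_i^2\hat F|\le\Lambda^7W$, such that for all $A$ and $M$,
\begin{equation}\label{hess}
 \Big|\sum_{i\in J}\la A_i,\nabla_i^2\hat F(M)\ra\Big|
 \le\Lambda^7\big(W\kappa(A)+\max_i\|A_i\|_{\op}\big).
\end{equation}
\end{lemma}

\noindent{\bf Proof.}
Consider first $H(M)=\min_{x\in U'}h_{V'}(Mx)$ with $U',V'$ convex. Let
$\lambda=W/\Lambda$ and
$$
 \alpha_0(z)=\max_{x\in U'}\big(\la z,x\ra-\lambda|x|^2/2\big),\qquad
 \alpha(z)=\E\alpha_0(z+g/\Lambda).
$$
The gradient of $\alpha_0$ is the point of $U'$ nearest to $z/\lambda$. Hence
$\alpha$ is smooth, $\nabla\alpha\in U'$ and $0\le\nabla^2\alpha\le\Id/\lambda$.
Also $|\alpha-h_{U'}|\le\lambda$, and Gaussian integration by parts gives
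$$
 \tr\nabla^2\alpha(z)=\Lambda\,\E\la g,\nabla\alpha_0(z+g/\Lambda)\ra\le\Lambda W.
$$
Define $\beta$ from $V'$ in the same way. The Legendre transform $\alpha^*$ is
strongly convex and infinite outside $U'$, and $|\alpha^*|\le\lambda$ on $U'$.
So
$$
 \hat H(M)=\min_x\big(\alpha^*(x)+\beta(Mx)\big)
$$
satisfies $|\hat H-H|\le2\lambda$. The minimizer is determined by the system
$$
 x=\nabla\alpha(-M^\top y),\qquad y=\nabla\beta(Mx),
$$
which has a unique solution, lying in $U'\times V'$.

Let $D$ be the block diagonal matrix formed by the Hessians of $\alpha$ and
$\beta$ at these points. Let $\Omega$ be the skew-symmetric map
$(u,v)\mapsto(M^\top v,-Mu)$. The linearized system is
$(\Id+D\Omega)(\dot x,\dot y)=D(-\dot M^\top y,\dot Mx)$. Its unique solution is
$$
 (\dot x,\dot y)=Z(-\dot M^\top y,\dot Mx),\qquad
 Z=D^{1/2}(\Id+D^{1/2}\Omega D^{1/2})^{-1}D^{1/2}.
$$
By skew-symmetry the inverse exists and is a contraction. Therefore
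\begin{equation}\label{Z}
 \|Z\|_{\op}\le\Lambda/W,\qquad\|Z\|_*\le\tr D\le2\Lambda W,\qquad|Z|\le2\Lambda.
\end{equation}
By the implicit function theorem $(x,y)$ is smooth in $M$. Differentiating
$\hat H=\beta(Mx)-\alpha(-M^\top y)-\la Mx,y\ra$ gives $\nabla_i\hat H=y_ix$.
Differentiating again, and writing $Z$ in blocks, we get
$$
 \nabla_i^2\hat H=(Z_{22})_{ii}\,xx^\top-y_i^2Z_{11}
 +y_i\big(Z_{12}e_ix^\top-xe_i^\top Z_{21}\big).
$$
By (\ref{Z}), the diagonal of $Z_{22}/(2\Lambda W)$ lies in
$B_1^n\cap\delta^2B_\infty^n$, and $Z_{11}/(2\Lambda W)\in\mathcal S$. The vector
$(y_i^2{\bf 1}_{i\in J})_i$ also lies in $B_1^n\cap\delta^2B_\infty^n$. Using the
Cauchy--Schwarz inequality for the last term, we obtain
$$
 \Big|\sum_{i\in J}\la A_i,\nabla_i^2\hat H\ra\Big|
 \le4\Lambda W\kappa(A)+4\Lambda\max_i\|A_i\|_{\op}.
$$

Now let $F=\max_kF_k$; the case of $-F$ is identical. Smooth each saddle function
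as above to get $\hat F_k$, and put
$\hat F=\theta^{-1}\ln\sum_k\exp(\theta\hat F_k)$ with $\theta=\Lambda^6W$. Then
$|\hat F-F|\le7\lambda$. With weights $p_k$ proportional to
$\exp(\theta\hat F_k)$, the matrix $\nabla_i^2\hat F$ is the average of
$\nabla_i^2\hat F_k$ plus $\theta$ times the covariance of $\nabla_i\hat F_k$.
The second part is a linear combination of matrices $y_iy_i'\,x(x')^\top$ with
$x,x'\in U$ and $y,y'\in V$. The points and the coefficients do not depend on
$i$, and the absolute values of the coefficients sum to at most $18\theta$. So
this part contributes at most $18\theta\kappa(A)$, which proves (\ref{hess}).
The remaining bounds follow from the same formulas. \qed

\subsection*{Independent rows}

We need an integration by parts formula for each row. Stein kernels were
constructed from the Poincar\'e inequality in \cite{CFP}, and the use of second
derivatives to control their fluctuations goes back to \cite{Cha}. Stopping the
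diffusion at a finite time gives us pointwise bounds.

\begin{lemma}\label{stein}
Let $X'$ be isotropic and log-concave in $\R^N$. Put $\sigma=1/\Lambda$ and
$X=\sqrt{1-\sigma^2}X'+\sigma g$. There is a smooth map $\phi:\R^N\to\R^N$ whose
Jacobian matrix satisfies, everywhere,
$$
 \|D\phi\|_{\op}\le\Lambda^3,\qquad|\partial_vD\phi|\le\Lambda^9|v|\quad(v\in\R^N).
$$
Moreover, with $A=D\phi(X)-\E D\phi(X)$, for every smooth bounded
$\Psi:\R^N\to\R^N$ with bounded derivative,
\begin{equation}\label{ibp}
 \big|\E\la X,\Psi(X)\ra-\E\la\Id+A,D\Psi(X)\ra\big|
 \le\sqrt Ne^{-\Lambda^2}(\sup|\Psi|+\sup|D\Psi|).
\end{equation}
\end{lemma}

\noindent{\bf Proof.}
The vector $X$ is isotropic and has a density $e^{-\varphi}$ with $\varphi$
smooth and convex. Let $\nu_x$ be the conditional law of $\sqrt{1-\sigma^2}X'$
given $X=x$. It is $\sigma^{-2}$-uniformly log-concave, so its Poincar\'e
constant is at most $\sigma^2$. Let $z$ be a vector with law $\nu_x$, minus its
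mean. Then
$$
 \nabla^2\varphi(x)=\sigma^{-2}\Id-\sigma^{-4}\E zz^\top,\qquad
 \partial_v\nabla^2\varphi(x)=-\sigma^{-6}\E\la v,z\ra zz^\top.
$$
For symmetric $B$ we have $\mathrm{Var}\la Bz,z\ra\le4\sigma^4|B|^2$, and
$\mathrm{Var}\la v,z\ra\le\sigma^2|v|^2$. Hence
$|\partial_v\nabla^2\varphi|\le2\Lambda^3|v|$. The higher derivatives of
$\varphi$ are multiples of cumulants of $\nu_x$, so they are bounded as well.

Consider the diffusion $dY_t=-\nabla\varphi(Y_t)dt+\sqrt2\,dB_t$, $Y_0=x$, and
put
$$
 \phi(x)=\int_0^{\Lambda^3}\E Y_t\,dt,\qquad r(x)=\E Y_{\Lambda^3}.
$$
Let $\Phi_{s,t}$ solve $\partial_t\Phi_{s,t}=-\nabla^2\varphi(Y_t)\Phi_{s,t}$,
$\Phi_{s,s}=\Id$. By convexity these matrices are contractions. We have
$D_xY_t=\Phi_{0,t}$ and
$$
 \partial_v\Phi_{0,t}=-\int_0^t\Phi_{s,t}\,
 (\partial_{\Phi_{0,s}v}\nabla^2\varphi)(Y_s)\,\Phi_{0,s}\,ds.
$$
So $|\partial_v\Phi_{0,t}|\le2\Lambda^3t|v|$, and integration in $t$ gives both
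pointwise bounds.

The generator $\Delta-\la\nabla\varphi,\nabla\ra$ maps $\phi$ to $r(x)-x$. Thus
$$
 \E\la X-r(X),\Psi(X)\ra=\E\la D\phi(X),D\Psi(X)\ra
$$
for all smooth $\Psi$ with bounded derivative. The Poincar\'e constant of $X$ is
at most $\Lambda$, so $\E|r(X)|^2\le Ne^{-2\Lambda^2}$. Taking linear $\Psi$, we
get $|\E D\phi(X)-\Id|\le\sqrt Ne^{-\Lambda^2}$. This proves (\ref{ibp}). \qed

\medskip
The next lemma turns bounds for each fixed $S$ into a uniform bound. It combines
the double sample argument of \cite{VC} with matrix multiplicative weights (see
\cite{AK}). Bounding covering numbers by an online algorithm follows \cite{Zh}.

\begin{lemma}\label{uniform}
Let $A_1,\dots,A_n$ be independent random $N\times N$ matrices with
$\|A_i\|_{\op}\le B$. Let $\mathcal T$ be a set of matrices of nuclear norm at
most 1 such that $\P(\max_i|\la A_i,S\ra|>t)\le1/2$ for each $S\in\mathcal T$.
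For $0<\vartheta<1$ put
$$
 m=\sup_{S\in\mathcal T}\#\{i:|\la A_i,S\ra|>t+2\vartheta B\}.
$$
Then $\E m\le C\vartheta^{-2}\ell^2$.
\end{lemma}

\noindent{\bf Proof.}
We may assume that $B=1$ and that $\mathcal T$ is countable. We claim that for
any contractions $M_1,\dots,M_{2n}$, the set
$\{(\la M_j,S\ra)_j:\|S\|_*\le1\}$ has a $\vartheta$-net $\mathcal N$ in
$\ell_\infty^{2n}$ with $\ln|\mathcal N|\le C\vartheta^{-2}\ell^2$.

Let $\tilde M_j=\left(\begin{smallmatrix}0&M_j\\M_j^\top&0\end{smallmatrix}\right)$.
Given $S$, its singular value decomposition provides a positive semidefinite
$\Sigma$ of trace one with $\la\tilde M_j,\Sigma\ra=\la M_j,S\ra$ for all $j$.
For symmetric $H$ put $\Sigma_H=e^H/\tr e^H$ and
$p(H)=\ln\tr e^H-\la H,\Sigma\ra\ge0$. Start from $H=0$, where $p=\ln(2N)$.
Whenever $\la\pm\tilde M_j,\Sigma-\Sigma_H\ra>\vartheta$ for some $j$ and some
sign, add $E=\pm\vartheta\tilde M_j/2$ to $H$. By the Golden--Thompson
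inequality and $e^E\le\Id+E+E^2$,
$$
 p(H+E)-p(H)\le\la E,\Sigma_H-\Sigma\ra+\vartheta^2/4\le-\vartheta^2/4.
$$
So the procedure stops after at most $4\vartheta^{-2}\ln(2N)$ steps, with $4n$
choices at each step. The vectors $(\la\tilde M_j,\Sigma_H\ra)_j$, over all
possible final $H$, form the required net.

Let $(A_i')$ be an independent copy of $(A_i)$ and let $k\ge1$. With probability
at least $\P(m\ge k)/2$, some $S\in\mathcal T$ satisfies
$|\la A_i,S\ra|>t+2\vartheta$ for $k$ indices and $|\la A_i',S\ra|\le t$ for all
$i$. Condition on the $2n$ matrices, fix their net $\mathcal N$, and swap each
pair $A_i,A_i'$ independently with probability $1/2$. This preserves the joint
law. The event above requires some $z\in\mathcal N$ to have at least $k$ entries
exceeding $t+\vartheta$ in absolute value, with all such entries assigned to the
first sample. For fixed $z$ this has probability at most $2^{-k}$. Hence
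$\P(m\ge k)\le2^{1-k}|\mathcal N|$, and the lemma follows. \qed

\medskip\noindent{\bf Proof of Theorem~\ref{repl} for independent rows.}
Replace $\Gam$ by $\sqrt{1-\sigma^2}\,\Gam+\sigma G'$, where $\sigma=1/\Lambda$
and $G'$ is another independent Gaussian matrix. By (\ref{lip}), (\ref{rough})
and the Gaussian Chevet inequality, this changes $\E F(\Gam)$ and
$\E F(\tilde\Gam)$ by at most $C(\sigma^2\Lambda+\sigma)W$, which is negligible.
Let $X_i$ be the new rows, and let $\phi_i$, $A_i$ be given by
Lemma~\ref{stein}. Define the seminorm
$$
 \rho_1(u)=\max_{i\le n}\Big(\E\big\|\nabla^2\la u,\phi_i\ra(X_i)\big\|_{\op}^\Lambda\Big)^{1/\Lambda}.
$$
At each point, the Hessians $B_k$ of the coordinates of $\phi_i$ satisfy
$\sum_k|B_kv|^2=|\partial_vD\phi_i|^2\le\Lambda^{18}|v|^2$. So (\ref{nck}) and
Fubini's theorem give
$$
 \E\rho_1(g)\le Cn^{1/\Lambda}\sqrt\Lambda\,\Lambda^9\le\Lambda^{10}.
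$$
We use $\rho_1$ as a test of type (B).

The gradient of $\la D\phi_i,uv^\top\ra$ is $\nabla^2\la u,\phi_i\ra v$, and
$\la D\phi_i,S\ra$ is $\Lambda^9|S|$-Lipschitz. By Theorem~\ref{poinc},
$$
 \|\la A_i,uv^\top\ra\|_{L_\Lambda}\le\Lambda^2\rho_1(u)|v|,\qquad
 \|\la A_i,S\ra\|_{L_\Lambda}\le\Lambda^{11}|S|.
$$
For $0\le s\le1$ put $R_s=P^\perp+\sqrt sP$. By Markov's inequality and the union
bound, Lemma~\ref{uniform} applies to $\mathcal T=\{PSR_s:S\in\mathcal S\}$ with
$t=e\Lambda^{11}\delta$ and $B=2\Lambda^3$. Taking $\vartheta=\sqrt\delta$, we get
\begin{equation}\label{kappa}
 \E\kappa\big((PA_iR_s)_i\big)\le t+2\vartheta B+B\delta^2\,\E m\le\Lambda^{12}\sqrt\delta.
\end{equation}

Let $M_s$ have rows $R_sX_i+\sqrt{1-s}\,PG_i$ for $i\in J$ and $X_i$ for
$i\notin J$, where $G_i$ are the rows of $G$. Then $M_1=\Gam$, $M_0=\tilde\Gam$,
and for $0<s<1$,
$$
 \frac d{ds}\E\hat F(M_s)=\frac12\sum_{i\in J}
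 \E\Big\la\frac{X_i}{\sqrt s}-\frac{G_i}{\sqrt{1-s}},P\nabla_i\hat F(M_s)\Big\ra.
$$
Apply (\ref{ibp}) to $X_i$, conditionally on all other variables, with
$D\Psi=P\nabla_i^2\hat F\,R_s$. Apply Gaussian integration by parts to $G_i$.
The two terms $\frac12\E\,\tr(P\nabla_i^2\hat F)$ cancel. What remains is
$$
 \frac1{2\sqrt s}\,\E\sum_{i\in J}\la PA_iR_s,\nabla_i^2\hat F(M_s)\ra,
$$
with an error of at most $s^{-1/2}n\sqrt Ne^{-\Lambda^2}\Lambda^7W$. By
(\ref{hess}) and (\ref{kappa}), the integral over $s$ is negligible. \qed

\subsection*{Unconditional matrices}

Now both tests are of type (A), and $P$ projects onto a set $J'$ of coordinates.
Write $\Gam=(\gamma_{ij})=(\epsilon_{ij}|\gamma_{ij}|)$, where the
$\epsilon_{ij}$ are independent signs, independent of $(|\gamma_{ij}|)$. Put
$\Gam^0=\Gam-Q\Gam P$.

\begin{lemma}\label{uncond}
Let $(\xi,\omega)$ be bounded random variables with $0\le\omega\le\Lambda^2$,
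$a^2=\E\omega\le1$ and $\E\xi f(\xi)=\E\omega f'(\xi)$ for all smooth $f$. Let
$(\xi_{ij},\omega_{ij})$, $(i,j)\in J\times J'$, be independent copies of this
pair, independent of $(\Gam^0,(|\gamma_{ij}|))$. Let $\Xi$ have entries
$|\gamma_{ij}|\xi_{ij}$ on $J\times J'$ and zeros elsewhere. Then, for $Y=0$ or
$Y=\Gam^0$ and all $F\in\mathcal F(U,V)$,
$$
 \E F(Y+\Xi)\simeq\E F(Y+aQGP).
$$
\end{lemma}

\noindent{\bf Proof.}
Let $M_s=Y+\sqrt s\,\Xi+\sqrt{1-s}\,aQGP$. Integration by parts gives
$$
 \frac d{ds}\E\hat F(M_s)=\frac12\E\sum_{i\in J}\la A_i,\nabla_i^2\hat F(M_s)\ra,
$$
where $A_i$ is diagonal, with entries $d_{ij}=\gamma_{ij}^2\omega_{ij}-a^2$ for
$j\in J'$ and zeros elsewhere. Put $\gamma_*=\max_{ij}|\gamma_{ij}|$. Log-concave
variables are subexponential, so $\|\gamma_*\|_{L_q}\le Cq$ for $q\ge\Lambda$.
In particular $\E\max_i\|A_i\|_{\op}\le\Lambda^5$. By (\ref{hess}) it suffices
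to show that $\E\kappa(A)\le\Lambda^{-8}$.

The diagonal of any $S\in\mathcal S$, restricted to $J'$, lies in
$B_1^N\cap\delta B_2^N$. Therefore $\kappa(A)$ is at most the supremum of
$\sum_{J\times J'}d_{ij}c_ic_j'$ over $c\in B_1^n\cap\delta^2B_\infty^n$ and
$c'\in B_1^N\cap\delta B_2^N$. Split
$$
 d_{ij}=\gamma_{ij}^2(\omega_{ij}-a^2)+a^2(\gamma_{ij}^2-1).
$$
Given $(|\gamma_{ij}|)$, the first summands are independent, centered and bounded
by $\Lambda^2\gamma_*^2$. Both index sets have radius at most $\delta$ and width
at most $\sqrt\Lambda$. By symmetrization, the contraction principle and the
Gaussian Chevet inequality, these summands contribute at most $\Lambda^5\delta$.

For the second summands consider
$f_c=\sup_{c'}\sum_{i,j}(\gamma_{ij}^2-1)c_ic_j'$, which is convex in $c$. Let
$k=\lceil\delta^{-1/3}\rceil$. It suffices to maximize $f_c$ over the at most
$(2n+1)^k$ vectors $c$ with at most $k$ non-zero coordinates, each equal to
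$\pm1/k$. For such $c$, the variable $z_j=\sum_ic_i(\gamma_{ij}^2-1)$ is centered
and its gradient has length at most $2\gamma_*/\sqrt k$. By Theorem~\ref{poinc},
$$
 \E f_c\le\E\max_j|z_j|\le e\max_j\|z_j\|_{L_\Lambda}\le\Lambda^4/\sqrt k.
$$
Also $|\nabla f_c|\le2\delta\gamma_*$. So for $q=k\Lambda$ we have
$\|f_c-\E f_c\|_{L_q}\le\Lambda^4k^2\delta$. Since $(2n+1)^k\le e^q$,
$$
 \E\max_cf_c\le\Lambda^4\big(k^{-1/2}+ek^2\delta\big)\le\Lambda^5\delta^{1/6}=\Lambda^{-10}.
$$
Together the two bounds give $\E\kappa(A)\le\Lambda^{-8}$. \qed

\medskip\noindent{\bf Proof of Theorem~\ref{repl} for unconditional matrices.}
A random sign $\epsilon$ does not satisfy the hypothesis of Lemma~\ref{uncond},
but it is a sum of two variables which do. Let $u$ be uniform on $[-1,1]$ and let
$\chi\in\{0,1\}$ have mean $\Lambda^{-2}$, with $\epsilon,u,\chi$ independent.
Then $\epsilon=\xi+\xi'$, where
$$
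 \xi=(1-\chi)\epsilon+\chi u,\qquad\xi'=\chi(\epsilon-u).
$$
We have $\E\epsilon f(\epsilon)=\E f'(u)$ and
$\E uf(u)=\frac12\E(1-u^2)f'(u)$, and $\epsilon-u$ is uniform on $[-2,2]$. Hence
the lemma applies to $\xi$ and to $\xi'$, with
$$
 \omega=\chi\Big(\Lambda^2-1+\frac{1-u^2}2\Big),\qquad\omega'=\chi\,\frac{4-(\xi')^2}2.
$$
The corresponding variances are $a^2=1-\frac23\Lambda^{-2}$ and
$(a')^2=\frac43\Lambda^{-2}$. Decomposing independently each sign in the block
$J\times J'$, we write $\Gam=\Gam^0+\Xi+\Xi'$.

The variable $\xi'$ is symmetric and bounded by 2. By the contraction principle
and (\ref{rough}), the right hand side of (\ref{maxapprox}) has negligible mean
for $M=\Xi'$. The same holds for $M=a'QGP$. So Lemma~\ref{uncond} with $Y=0$
gives
$$
 \E\max_{U\times V}\la\Xi'x,y\ra\simeq a'\,\E\max_{U\times V}\la GPx,Qy\ra\le2a'W,
$$
which is negligible. Finally, by (\ref{lip}) and Lemma~\ref{uncond} with
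$Y=\Gam^0$,
$$
 \E F(\Gam)\simeq\E F(\Gam^0+\Xi)\simeq\E F(\Gam^0+aQGP)\simeq\E F(\tilde\Gam).
$$
This completes the proof. \qed

\end{document}
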